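\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Internal Partitions of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(s,t)$ be the least minimum out-degree that guarantees a partition of a
digraph into two non-empty parts of minimum out-degree at least $s$ and $t$.
For undirected graphs the corresponding number is $s+t+1$, and the lower bounds
known for digraphs were all of the form $(1+o(1))(s+t)$. We show that the
undirected answer is not even asymptotically correct for digraphs, whatever the
ratio of $s$ to $t$. In fact $F(k,k)\ge 3k-2$ and $F(1,t)\ge 2t-1$. We also
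prove that if $F(2,2)$ is finite, which remains open, then for $s,t\ge2$ the
function $F(s,t)$ is within an additive constant of a piecewise linear function
with integer coefficients. In particular $F(k,k)=rk+O(1)$ for an integer
$r\ge3$. Partitions into more parts are treated too.
\end{abstract}

\section{Introduction}

By a theorem of Stiebitz \cite{St96}, every graph of minimum degree at least
$s+t+1$ splits into two non-empty parts that induce minimum degree at least $s$
and $t$. Thus every graph comes very close to having an {\em internal
partition}, one in which each vertex keeps half of its neighbors on its own
side. The directed problem is far less understood. Let $F(s,t)$ be the least $d$
such that every digraph of minimum out-degree at least $d$ splits into two
non-empty parts of minimum out-degree at least $s$ and $t$. Stiebitz \cite{St95}
and Alon \cite{Al06} asked whether $F(s,t)$ is finite. The results known so far
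left open a much stronger possibility, that Stiebitz's theorem holds
asymptotically for digraphs:
\begin{equation}\label{asym}
F(s,t)=(1+o(1))(s+t)\qquad\text{as } s+t\to\infty .
\end{equation}
Here we settle this asymptotic question in the negative.

Thomassen \cite{Th83} proved that $F(1,1)=3$, and no other value is known to be
finite. Alon \cite{Al84} showed that the exact formula $s+t+1$ fails. His
examples give $F(s,t)>2s+t$ for certain $t$ that are exponentially large in $s$.
K\'ezdy showed that $F(2,2)\ge6$ (see \cite{YBWW}), and Steiner \cite{Ste} that
$F(k,k)\ge 2k+\Omega(\log k)$. Christoph, Petrova and Steiner \cite{CPS} proved
that if $F(2,2)$ is finite, then
$F(s,t)<\frac{e^2}{3}F(2,2)^6\max\{s,t\}$.

There was some evidence for \eqref{asym}. Out-degree $(2+o(1))k$ suffices for
$s=t=k$ in tournaments \cite{ABB,YBWW}, and in digraphs whose in-degrees are
subexponential in $k$ \cite{YBWW}. It also suffices in all digraphs if we ask
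for only one of the two halves. Namely, Alon \cite{Al06} proved that a digraph
with $2n$ vertices and minimum out-degree $d$ has an $n$-vertex subdigraph of
minimum out-degree $d/2-O(\sqrt{d\log d})$. Chen and Wang \cite{CW} recently
showed that a loss of order $\sqrt d$ is necessary here, and by \cite{Sq} it is
also sufficient. Steiner's bound comes from digraphs in which every subdigraph
of minimum out-degree $k$ has more than half of the vertices. Such examples
therefore cannot take us beyond $2k+O(\sqrt k)$.

We prove that $F(k,k)\ge3k-2$ and $F(1,t)\ge 2t-1$. Together these give
$F(s,t)\ge\frac65(s+t)-\frac75$ for all $s$ and $t$. In particular, there are
digraphs of arbitrarily large out-degree in which every partition into two parts
leaves some vertex with at most a third of its out-neighbors on its own side.
For $q$ parts we show that out-degree $(q+1)(k-1)$ does not suffice.

We start from an idea of Ban and Linial \cite{BL}. In a very dense graph the
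degree conditions pin down the sizes of the parts, and an internal partition
then becomes an {\em external} partition of the sparse complement. In this way
they show, for instance, that the complement of the disjoint union of the
Petersen graph and $K_4$ has no internal partition. We apply the same principle
with a tree whose leaves are joined to their ancestors in the role of the
Petersen graph. This alone gains only an additive term. The second step turns
the additive gain into a constant factor. It replaces the arcs leaving each
vertex by an acyclic digraph, so that a part which is only required to hold a
little over $1/(q+1)$ of each new out-neighborhood must hold nearly $1/q$ of
each old one.

The second step also restricts the possible growth of $F$. If $F(2,2)$ is
finite, we improve the bound of \cite{CPS} to
$F(s,t)\le(F(2,2)-1)\max\{s,t\}+1$, and we show that $F$ is piecewise linear
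with integer coefficients, up to a bounded error. We do not decide whether
$F(2,2)$ is finite. Our lower bounds hold in either case.

\section{Terminology}

Digraphs are finite and non-empty, and have no loops or parallel arcs. Cycles
are directed, and the {\em girth} is the length of a shortest cycle. In a
digraph $D=(V,E)$ the set of out-neighbors of $v$ is $N(v)$. We write
$d(v)=|N(v)|$ and $d_S(v)=|N(v)\cap S|$ for $S\subseteq V$. If $d(v)=d$ for all
$v$, then $D$ is {\em $d$-out-regular}. The {\em complement} of $D$ has an arc
from $u$ to $v\ne u$ exactly when $D$ does not. Its out-degrees are denoted by
$\bar d(v)$ and $\bar d_S(v)$. We let $\mathbb N=\{0,1,2,\dots\}$.

Adapting a term of \cite{BL}, we call a non-empty set $S$ {\em $k$-cohesive} if
$d_S(v)\ge k$ for every $v\in S$. Here $k$ is always a positive integer, so
every cohesive set contains a cycle.

The parts of a partition are non-empty. A partition $(A_1,\dots,A_q)$ of $V$ is
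a {\em $(k_1,\dots,k_q)$-partition} if each $A_i$ is $k_i$-cohesive. We denote
by $F(k_1,\dots,k_q)$ the least $d$ such that every digraph of minimum
out-degree at least $d$ has such a partition, and set it to $\infty$ if there is
no such $d$. This function is symmetric and non-decreasing in each variable.
When all $q$ arguments equal $k$ we write $F_q(k)$.

A partition $(A_1,\dots,A_q)$ is {\em internal with error $e$} if
\[
d_{A_i}(v)>\frac{d(v)-e}{q}\qquad\text{for every $i$ and every } v\in A_i .
\]

\section{Amplifying Degree Conditions}

Let $X$ be a finite set and $d$ a positive integer. A {\em demand} on $X$ is a
pair $(S,k)$ with $S\subseteq X$ and $k\ge1$. Its {\em weight} is $k-1$. A
finite list of demands is {\em $d$-admissible} if in every sublist of total
weight less than $d$ the sets have at least $d$ common elements. For the empty
sublist this means that $|X|\ge d$.

\begin{lemma}\label{gadget}
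For every $d$-admissible list of demands on $X$ there is an acyclic digraph with
vertex set $X\,\dot\cup\,W$, and a vertex $z\in W$ called its root, such that:
\begin{enumerate}
\item The vertices of $X$ have out-degree $0$ and those of $W$ have out-degree
$d$.
\item Let $(S,k)$ be in the list. If $z\in A$ and $d_A(w)\ge k$ for every
$w\in A\cap W$, then $A\cap S\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the list be $(S_1,k_1),\dots,(S_m,k_m)$. We use induction on $m$.

Suppose that the total weight is less than $d$, as is the case when $m=0$. Let
$W=\{z\}$, and join $z$ to $d$ elements common to all the $S_i$. A set $A$ as in
the statement contains an out-neighbor of $z$, so it meets every $S_i$.

Otherwise we can write $d=n_1+\dots+n_m$ with integers $0\le n_j\le k_j-1$. The
list with its $j$-th demand deleted is $d$-admissible. Let $G_j$ be the digraph
that the induction hypothesis gives for it. Take $n_j$ copies of $G_j$ for each
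$j$, where all copies share $X$ and are otherwise disjoint. Add a new root $z$
and join it to the $d$ roots of the copies. This digraph is acyclic and has the
required out-degrees.

Let $A$ be as in the statement for the demand $(S_i,k_i)$. Then $A$ contains at
least $k_i$ out-neighbors of $z$. Since $n_i<k_i$, one of them is the root of a
copy of some $G_j$ with $j\ne i$. The demand $(S_i,k_i)$ is in the list of
$G_j$, so $A$ meets $S_i$.
\end{proof}

Deleting one requirement at a time and then taking a vote is the interpolation
argument that Baker and Pixley \cite{BP} used for near-unanimity operations. The
idea of replacing out-neighborhoods by acyclic digraphs appears in \cite{CPS},
where these digraphs are built from expanders.

\begin{corollary}\label{amp}
Let $d,k_1,\dots,k_q$ be positive integers and let $H$ be a digraph with vertex
set $X$. Suppose that numbers $c_1(v),\dots,c_q(v)\in\mathbb N$ are given for
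every $v\in X$, such that for all $a_1,\dots,a_q\in\mathbb N$
\begin{equation}\label{cond}
\sum_i a_i(k_i-1)<d\quad\Longrightarrow\quad
\sum_i a_ic_i(v)\le |N_H(v)|-d .
\end{equation}
Then there are $d$-out-regular digraphs $D$ of arbitrarily large girth, with
$X\subseteq V(D)$, in which for every $i$ every $k_i$-cohesive set $A$ meets $X$
and satisfies
\begin{equation}\label{concl}
|A\cap N_H(v)|>c_i(v)\qquad\text{for every } v\in A\cap X .
\end{equation}
\end{corollary}

\begin{proof}
Fix $v\in X$. For each $i$ and each $R\subseteq N_H(v)$ with $|R|\le c_i(v)$,
list the demand $(N_H(v)\setminus R,\,k_i)$, and say that it has type $i$. In a
sublist with $a_i$ demands of type $i$, the sets have at least
$|N_H(v)|-\sum_i a_ic_i(v)$ common elements. So the list is $d$-admissible by
\eqref{cond}.

Take $d$ copies of the digraph of Lemma~\ref{gadget} for this list, and let
$L_0$ be the set of their roots. For an arbitrary $g\ge1$ add sets
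$L_1,\dots,L_g$ of $d$ new vertices each. Add all arcs from $L_j$ to $L_{j-1}$
for $1\le j\le g$, and from $v$ to $L_g$. Do this for every $v\in X$, keeping
everything disjoint outside $X$, and call the result $D$. The arcs of $H$ are
not included.

Clearly $D$ is $d$-out-regular and $D-X$ is acyclic. Hence every cycle meets $X$
and is longer than $g$. In particular, a $k_i$-cohesive set $A$ meets $X$. Let
$v\in A\cap X$. Then $A$ meets each of the sets $L_g,\dots,L_0$ of $v$ in turn,
so it contains one of the roots. By Lemma~\ref{gadget}, $A$ meets
$N_H(v)\setminus R$ whenever $R\subseteq N_H(v)$ and $|R|\le c_i(v)$. It does
not meet this set for $R=A\cap N_H(v)$, and \eqref{concl} follows.
\end{proof}

\section{Complementary Digraphs}

The following is a directed and approximate form of the duality between internal
and external partitions in \cite[Section 4]{BL}.

\begin{proposition}\label{dual}
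Let $(A_1,\dots,A_q)$ be a partition of an $n$-vertex digraph that is internal
with error $e$. If every part has at least $(n-e)/q$ vertices, then
\[
\bar d_{A_i}(v)<\frac{\bar d(v)}{q}+e
\qquad\text{for every $i$ and every } v\in A_i .
\]
\end{proposition}

\begin{proof}
The bound on the other parts gives
$|A_i|\le n-(q-1)\frac{n-e}{q}=\frac{n-e}{q}+e$. Since
$d(v)=n-1-\bar d(v)$, we have
\begin{align*}
\bar d_{A_i}(v)=|A_i|-1-d_{A_i}(v)
&<\frac{n-e}{q}+e-1-\frac{n-1-\bar d(v)-e}{q}\\
&=\frac{\bar d(v)}{q}+e-1+\frac1q\le \frac{\bar d(v)}{q}+e. \qedhere
\end{align*}
\end{proof}

To contradict this inequality we need a vertex whose out-neighbors in the
complement all lie in its own part. We use a tree with arcs from the leaves to
their ancestors. This device is familiar from digraphs of large out-degree with
no even cycle \cite{Th85,DMMS}.

\begin{proposition}\label{tree}
For all integers $q,e\ge2$ there is a digraph $H$ of minimum out-degree at least
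$e$ in which no partition into $q$ parts is internal with error $e$.
\end{proposition}

\begin{proof}
Construct $H$ as follows:
\begin{enumerate}
\item Let $Z$ be the vertex set of a rooted tree in which every non-leaf has $e$
children and every leaf has $2e$ proper ancestors.
\item Add a set $U$ of new vertices, so that there are $n=q|Z|+3e$ vertices in
all.
\item Join every non-leaf of the tree to its children.
\item Join every leaf to all vertices other than itself and its ancestors.
\item Join every vertex of $U$ to all other vertices.
\end{enumerate}
The three kinds of vertices have out-degrees $e$, $n-1-2e$ and $n-1$. All of
these are at least $e$.

Suppose that $(A_1,\dots,A_q)$ is internal with error $e$. A non-leaf of the
tree has more than $(e-e)/q=0$ children in its own part. So from every vertex of
$Z$ we can descend to a leaf without leaving its part.

It follows that each $A_i$ contains a leaf or a vertex of $U$. Hence
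\[
|A_i|>1+\frac{n-1-3e}{q}>|Z| .
\]
Therefore $A_i$ does contain a vertex of $U$, which gives the better bound
\[
|A_i|>1+\frac{n-1-e}{q}>\frac{n-e}{q}.
\]
Thus Proposition~\ref{dual} applies.

Let $A_i$ be the part that contains the root of the tree. Descend within $A_i$
from the root to a leaf $v$. The out-neighbors of $v$ in the complement of $H$
are its $2e$ proper ancestors, and all of them lie in $A_i$.
Proposition~\ref{dual} now gives $2e<2e/q+e\le 2e$, a contradiction.
\end{proof}

\begin{theorem}\label{diag}
For all $q,k\ge2$ there are $(q+1)(k-1)$-out-regular digraphs of arbitrarily
large girth with no partition into $q$ sets that are all $k$-cohesive. Hence
$F_q(k)>(q+1)(k-1)$, and in particular
\[
F(k,k)\ge 3k-2 .
\]
\end{theorem}

\begin{proof}
Let $d=(q+1)(k-1)$. Let $H$ be the digraph of Proposition~\ref{tree} for $e=d$,
and let $X$ be its vertex set. For $1\le i\le q$ and $v\in X$ put
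\[
k_i=k,\qquad c_i(v)=\left\lfloor\frac{|N_H(v)|-d}{q}\right\rfloor\ge0 .
\]
If $\sum_i a_i(k-1)<d$ then $\sum_i a_i\le q$, so \eqref{cond} holds. Let $D$ be
given by Corollary~\ref{amp}, and suppose that $(A_1,\dots,A_q)$ is a partition
of $D$ into $k$-cohesive sets. The sets $A_i\cap X$ are non-empty and partition
$X$. For $v\in A_i\cap X$, \eqref{concl} gives
\[
|A_i\cap N_H(v)|\ge c_i(v)+1>\frac{|N_H(v)|-d}{q}.
\]
So this partition of $H$ is internal with error $d$, contrary to the choice of
$H$.
\end{proof}

Taking $q=2$ and $k=d/3+1$ we obtain:

\begin{corollary}\label{third}
For every positive multiple $d$ of $3$ there are infinitely many $d$-out-regular
digraphs in which every partition into two parts leaves some vertex with at most
$d/3$ out-neighbors in its own part.
\end{corollary}

\begin{remark}
Yang, Bai, Wang and Wu \cite{YBWW} proved that a digraph of large minimum
out-degree has a bisection in which every vertex keeps a
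$(\frac12-\varepsilon)$-fraction of its out-neighbors, provided that the
in-degrees are not too large. Corollary~\ref{third} shows that for
$\varepsilon<\frac16$ the condition on the in-degrees cannot be dropped, even if
the parts may have any sizes.
\end{remark}

\begin{remark}
For $q=2$, Steiner's tournaments \cite{Ste} also have the property stated in
Proposition~\ref{tree}, and could serve as $H$. The construction by
complementation works for every $q$.
\end{remark}

\section{The Case $s=1$ and Digraphs of Large Girth}

Theorem~\ref{diag} does not contradict \eqref{asym} when $t$ is much larger than
$s$. In that range one part may be very small, and we need a different digraph
$H$. Say that a digraph is {\em $d$-dominated} if every set of at most $d$ of
its vertices has a common in-neighbor. Using a theorem of Haight on sumsets,
Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW} proved that
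{\em for all positive integers $d$ and $g$ there is a finite $d$-dominated
digraph of girth at least $g$.}

\begin{proposition}\label{haight}
For every $d\ge2$ there is a digraph $H$ of minimum out-degree at least $d$ with
the following property. If $A\ne V(H)$ contains a cycle, then some vertex
outside $A$ has at least $d$ out-neighbors in $A$.
\end{proposition}

\begin{proof}
Let $H$ be a $d$-dominated digraph of girth greater than $d$ with as few
vertices as possible.

Let $v$ be a vertex. It has an in-neighbor, so $H-v$ is non-empty, and by
minimality $H-v$ is not $d$-dominated. Hence $v$ is the only common in-neighbor
of some set $S$ with $v\notin S$ and $|S|\le d$. If $|S|<d$, then a common
in-neighbor of $S\cup\{v\}$ would be a second one. So $|S|=d$ and $d(v)\ge d$.

Now let $A\neq V(H)$ contain a cycle, so that $|A|>d$. Suppose that no vertex
outside $A$ has $d$ out-neighbors in $A$. Every set of at most $d$ vertices of
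$A$ extends to a set of exactly $d$ vertices of $A$, and a common in-neighbor of
the latter must lie in $A$. Thus $A$ induces a smaller $d$-dominated digraph of
girth greater than $d$, a contradiction.
\end{proof}

\begin{theorem}\label{one}
$F(1,t)\ge 2t-1$ for every $t\ge2$.
\end{theorem}

\begin{proof}
Let $d=2t-2$. Let $H$ be the digraph of Proposition~\ref{haight}, with vertex
set $X$. Put
\[
k_1=1,\quad k_2=t,\qquad c_1(v)=0,\quad c_2(v)=|N_H(v)|-d .
\]
If $a_2(t-1)<d$ then $a_2\le1$, so \eqref{cond} holds. Let $D$ be given by
Corollary~\ref{amp}, and suppose that $(A,B)$ is a $(1,t)$-partition of $D$.
Both parts meet $X$. By \eqref{concl}, every vertex of $A\cap X$ has an
$H$-out-neighbor in $A\cap X$, so $A\cap X$ contains a cycle of $H$. Again by
\eqref{concl}, every vertex of $B\cap X$ has fewer than $d$ $H$-out-neighbors in
$A\cap X$. This contradicts Proposition~\ref{haight}.
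\end{proof}

We can now rule out \eqref{asym} along every sequence of pairs $(s,t)$.

\begin{corollary}\label{all}
For all $1\le s\le t$,
\[
F(s,t)\ge\max\{3s-2,\;2t-1\}\ge\frac{6(s+t)-7}{5}.
\]
\end{corollary}

\begin{proof}
The first inequality follows from monotonicity and Theorems~\ref{diag}
and~\ref{one}, whose bounds are trivial for $k=1$ and $t=1$. For the second,
average the two bounds with weights $\frac25$ and $\frac35$.
\end{proof}

\section{The General Case}

So far we have used Corollary~\ref{amp} to construct digraphs with no partition.
Read in the other direction, it derives upper bounds on $F$ from any one finite
value.

\begin{proposition}\label{transfer}
Let $F(s',t')=d<\infty$. Let $s,t,h$ be integers with $s,t\ge1$, such that for
all $a,b\in\mathbb N$
\[
a(s'-1)+b(t'-1)<d\quad\Longrightarrow\quad a(s-1)+b(t-1)\le h .
\]
Then $F(s,t)\le h+d$.
\end{proposition}

\begin{proof}
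Let $H$ have vertex set $X$ and minimum out-degree at least $h+d$. Then
\eqref{cond} holds with $k_1=s'$, $k_2=t'$, $c_1(v)=s-1$ and $c_2(v)=t-1$. The
digraph $D$ of Corollary~\ref{amp} is $d$-out-regular, so it has an
$(s',t')$-partition $(A,B)$. Both parts meet $X$, and by \eqref{concl} the pair
$(A\cap X,B\cap X)$ is an $(s,t)$-partition of $H$.
\end{proof}

This sharpens the two bounds of \cite{CPS}, in which the coefficients are
$\frac{e^2}{3}F(2,2)^6$ and $\frac{e^2}{3}F(1,2)^6$.

\begin{corollary}\label{upper}
For all $1\le s\le t$,
\[
F(s,t)\le (F(2,2)-1)\,t+1\qquad\text{and}\qquad F(1,t)\le(F(1,2)-1)\,t+1 .
\]
\end{corollary}

\begin{proof}
We may assume that the right-hand side is finite. Apply
Proposition~\ref{transfer} with $h=(d-1)(t-1)$. For the first bound take
$s'=t'=2$, and for the second take $s=s'=1$ and $t'=2$.
\end{proof}

The value $F(2,2)$ need not be the best one to start from. We show next that
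finitely many well-chosen values determine all the others, up to a bounded
error.

\begin{theorem}\label{pl}
Suppose that $F(2,2)<\infty$. Then there are finite sets
$\Lambda_1,\dots,\Lambda_m\subset\mathbb N^2$ and a constant $C$ such that the
function
\[
\varphi(x,y)=\min_{1\le j\le m}\ \max_{(a,b)\in\Lambda_j}(ax+by)
\]
satisfies
\[
\varphi(s-1,t-1)<F(s,t)\le\varphi(s-1,t-1)+C\qquad\text{for all } s,t\ge2 .
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{upper} all the values $F(s,t)$ are finite. For $s,t\ge2$ let
\[
\Lambda(s,t)=\{(a,b)\in\mathbb N^2:\ a(s-1)+b(t-1)<F(s,t)\}.
\]
This is a finite non-empty down-set of $\mathbb N^2$. Let $\mathcal L$ be the
family of all these sets.

We claim that $\mathcal L$ has finitely many members that are minimal under
inclusion. Fix one of them, $\Lambda_0$, and a positive integer $M$ with
$\Lambda_0\subseteq[0,M]^2$. Any other minimal member $\Lambda$ does not contain
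$\Lambda_0$, so $(M,M)\notin\Lambda$. Hence $\Lambda$ is the union of its first
$M$ rows and its first $M$ columns. Record their lengths as a vector in
$\mathbb N^{2M}$. If one such vector is coordinatewise at most another, then the
first down-set is contained in the second. So the vectors are distinct and form
an antichain. By Dickson's lemma every antichain in $\mathbb N^{2M}$ is finite,
which proves the claim.

Let the minimal members be $\Lambda_j=\Lambda(s_j,t_j)$ for $1\le j\le m$, and
let $C=\max_jF(s_j,t_j)$. Fix $s,t\ge2$. For every $j$,
Proposition~\ref{transfer} with $(s',t')=(s_j,t_j)$ gives
\[
F(s,t)\le\max_{(a,b)\in\Lambda_j}\bigl(a(s-1)+b(t-1)\bigr)+C .
\]
This is the upper bound. The finite set $\Lambda(s,t)$ contains some
$\Lambda_j$. For that $j$, the maximum in the last display is less than $F(s,t)$
by the definition of $\Lambda(s,t)$. This is the lower bound.
\end{proof}

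\begin{corollary}\label{integer}
Exactly one of the following holds:
\begin{enumerate}
\item $F(s,t)=\infty$ for all $s,t\ge2$.
\item There are an integer $r$ with $3\le r<F(2,2)$ and a constant $C$ such that
\[
r(k-1)<F(k,k)\le r(k-1)+C\qquad\text{for all } k\ge2 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $F(2,2)=\infty$, the first case holds by monotonicity. Otherwise let
$r=\varphi(1,1)$, an integer. Since $\varphi(k-1,k-1)=r(k-1)$, the displayed
bounds follow from Theorem~\ref{pl}. Taking $k=2$ gives $r<F(2,2)$. Letting
$k\to\infty$ in Theorem~\ref{diag} gives $r\ge3$.
\end{proof}

The argument of Theorem~\ref{diag} cannot give $r\ge4$ as it stands. Once
$d>3(k-1)$, condition \eqref{cond} lets us demand only about a third of an
out-neighborhood. This no longer pins down the sizes of two parts, so
complementation does not apply. On the other hand, Corollary~\ref{integer} shows
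that any examples in which $F(k,k)-3k$ is unbounded, however slowly it grows,
would give $F(k,k)\ge4k-3$ for all $k$. We know of no such examples, and we
propose:

\begin{conjecture}
$F(k,k)=3k+O(1)$.
\end{conjecture}

By Corollary~\ref{integer}, it would suffice to prove that $F(k,k)\le4k-4$ for a
single $k\ge2$.

\end{document}
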